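\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\cdfree}{\{claw,\,diamond\}-free\xspace}
\newcommand{\problem}{\textsc{\{claw,diamond\}-free Edge Deletion}\xspace}

\title{Tight kernelization bounds for removing induced claws and diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \problem we are given a graph $G$ and an integer $k$, and we ask whether deleting at most $k$ edges can leave a graph with no induced claw and no induced diamond. Cygan et al.\ proved that this problem has a polynomial kernel. The smallest kernel known so far, due to Li, Peng and Yang, has $\Oh(k^3)$ vertices and $\Oh(k^4)$ edges.

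We show that the optimal exponent is $3/2$. We give a kernel with $\Oh(k^{3/2})$ vertices that can be encoded in $\Oh(k^{3/2}\log k)$ bits, and we prove that there is no compression to $\Oh(k^{3/2-\eps})$ bits for any $\eps>0$ unless $\collapse$. Along the way we obtain a constant-factor approximation algorithm.
\end{abstract}

\section{Introduction}

For a finite family $\mathcal H$ of graphs, \textsc{$\mathcal H$-free Edge Deletion} asks whether a given graph can be rid of all induced copies of members of $\mathcal H$ by deleting at most $k$ edges. All such problems are fixed-parameter tractable~\cite{Cai96}, but few of them are known to have polynomial kernels. The difficulty is that a deletion may create a new forbidden subgraph, so deletions can propagate. Kratsch and Wahlstr\"om~\cite{KW13} were the first to turn this into a lower bound. Later work~\cite{GHPP13,CC15,MS22} indicates that polynomial kernels exist only in exceptional cases.

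The best-known unresolved case is that of the \emph{claw} $K_{1,3}$. As a step towards it, Cygan, Pilipczuk, Pilipczuk, van Leeuwen and Wrochna~\cite{CPPLW17} studied \problem, where the \emph{diamond} ($K_4$ minus an edge) is forbidden too. They compressed the problem to an annotated instance of size $\Oh(k^{24})$ and deduced that it has a polynomial kernel. Li, Peng and Yang~\cite{LPY22} improved this to a kernel with $\Oh(k^3)$ vertices and $\Oh(k^4)$ edges, which to our knowledge is the best previous bound. Among related problems, \textsc{Diamond-free Edge Deletion} has a kernel with $\Oh(k^3)$ vertices~\cite{SS15,CRSY22}, and \textsc{Line Graph Edge Deletion} has one with $\Oh(k^5)$ vertices~\cite{EL20}.

\medskip
\noindent\textbf{Our results.}
We determine the optimal exponent for kernels of \problem. The upper bound is attained by an induced subgraph of the input, with the parameter unchanged.

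\begin{theorem}\label{thm:kernel}
Given an instance $(G,k)$ of \problem, one can in polynomial time either conclude that it is a no-instance, or find a set $U\subseteq V(G)$ of size $\Oh(k^{3/2})$ such that $(G[U],k)$ is equivalent to $(G,k)$.
\end{theorem}

The graph $G[U]$ may have many edges, but it has a short description. This gives the same exponent for the total size.

\begin{theorem}\label{thm:size}
\problem has a compression of size $\Oh(k^{3/2}\log k)$. It also has a kernel with maximum degree at most $6$ and with $k^{3/2}\log^{\Oh(1)}k$ vertices and edges.
\end{theorem}

One might hope to go on to a linear kernel, as for \textsc{Cluster Editing}~\cite{CC12}. The next two statements show that $3/2$ is the limit.

\begin{theorem}\label{thm:lower}
Unless $\collapse$, there is no $\eps>0$ for which \problem has a compression of size $\Oh(k^{3/2-\eps})$.
\end{theorem}

\begin{corollary}\label{cor:lower}
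Unless $\collapse$, there is no $\eps>0$ for which \problem has a kernel in which both the number of vertices and the new parameter are $\Oh(k^{3/2-\eps})$.
\end{corollary}

In particular, Theorem~\ref{thm:kernel} has the optimal exponent among kernels that do not increase the parameter.

The kernels of~\cite{CPPLW17,LPY22} start from a set of $\Oh(k)$ \emph{vertices} that meets all claws and diamonds. We start from a set of $\Oh(k)$ \emph{edges} that is itself a solution, and which is supplied by the following theorem.

\begin{theorem}\label{thm:apx}
The minimization version of \problem has a polynomial-time constant-factor approximation algorithm.
\end{theorem}

The approximate solution decomposes the rest of the graph into cliques, called bags. Only $\Oh(\sqrt k)$ bags, the hubs, are incident with about $\sqrt k$ or more edges of this solution. A large bag that is not a hub may still have to be damaged, for instance when it meets two hubs that an optimal solution makes intersect. Our key step is an exchange argument that bounds the total damage around a hub by the weight of that hub (Lemma~\ref{lem:hub}). Summing over all pairs of hubs gives $\Oh(k^{3/2})$. The lower bound comes from the same configuration. With a budget of about $r^2$, a vertex can choose two out of $r$ hubs. It thereby selects one of about $r^2$ bags, and each of these can store about $r$ bits.

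Several ingredients come from earlier work. The decomposition into bags is from~\cite{CPPLW17}. So are the observations that very large cliques stay intact and that a bag not attached to the modulator splits into a clique and isolated vertices; Lemmas~\ref{lem:clique} and~\ref{lem:inside} are quantitative relatives of these. Truncating bags that stay intact is used in~\cite{LPY22,EL20}, and exchange arguments on clique partitions in~\cite{EL20}. The similarity test in Section~\ref{sec:apx} is in the spirit of the agreement test for correlation clustering~\cite{CLMNPT21}. Arranging the inputs of a composition in a table goes back to Dell and Marx~\cite{DM12}.

\section{Preliminaries}

\paragraph*{Graphs and clique systems}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $A-v$ and $A+v$ for $A\setminus\{v\}$ and $A\cup\{v\}$. A \emph{clique system} of $G$ is an indexed family of cliques of $G$, called \emph{members}, such that
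\begin{enumerate}[label=(S\arabic*),nosep]
\item every vertex lies in at most two members;
\item two members share at most one vertex;
\item no three members pairwise intersect.
\end{enumerate}
Members of size at most one are allowed and may repeat. An edge is \emph{kept} if it lies in a member, and \emph{deleted} otherwise. The \emph{cost} of the system is the number of deleted edges, that is, $|E(G)|-\sum_Q\binom{|Q|}2$. Removing a vertex from a member $Q$ gives a clique system again, and raises the cost by $|Q|-1$.

Conditions (S2) and (S3) imply the following property.
\begin{enumerate}[label=(P),nosep]
\item A vertex outside a member $Q$ is joined to $Q$ by at most one kept edge.
\end{enumerate}
Hence every clique formed by kept edges lies in a member, and the ends of a deleted edge have at most two common neighbors along kept edges. Also, if members $Q\ne Q'$ share a vertex $v$, then no edge between $Q-v$ and $Q'-v$ is kept.

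It follows that the kept edges form a \cdfree graph. Conversely, the maximal cliques of a \cdfree graph form a clique system~\cite[Lemma~3.1]{CPPLW17}. So $(G,k)$ is a yes-instance if and only if $G$ has a clique system of cost at most $k$. We write $\opt$ for the minimum cost.

\begin{lemma}\label{lem:clique}
Fix a clique system of $G$. Let $Y$ be a clique of $G$ with $m$ vertices, in which $f$ edges are deleted.
\begin{enumerate}[label=(\alph*),nosep]
\item If $m\ge5$ and $f>0$, then $f\ge m-2$. Equality holds only if the kept edges in $Y$ form $K_{m-1}$ with a pendant edge.
\item If $m\ge8\tau$ and $f\le\tau^2$ for an integer $\tau\ge1$, then some member contains all but at most $2\tau^2/m$ vertices of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the largest size of a subset of $Y$ all of whose edges are kept. By (P) we have $f\ge(m-q)(q-1)$. Each vertex has at most $2(q-1)$ kept edges in $Y$, so also $f\ge m(m+1-2q)/2$.

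(a) If $q\le2$, then $f\ge m(m-3)/2>m-2$. If $3\le q\le m-2$, then $f\ge2(m-3)>m-2$. If $q=m-1$, the claim follows from (P).

(b) If $q\le m/4$, then $f>m^2/4>\tau^2$. If $m/4<q\le3m/4$, then $f\ge2\tau(2\tau-1)>\tau^2$. Hence $q>3m/4$. This gives $q-1\ge m/2$, and so $m-q\le2\tau^2/m$.
\end{proof}

\paragraph*{Parameterized complexity}
A \emph{compression} of size $g(k)$ is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance, of at most $g(k)$ bits, of some fixed language. A \emph{kernel} outputs an instance of the original problem. For lower bounds we use the following special case of a theorem of Bodlaender, Jansen and Kratsch~\cite[Theorem~6 of the arXiv version]{BJK14}, which builds on~\cite{DvM14}.

\begin{theorem}[\cite{BJK14}]\label{thm:bjk}
Let $\mathcal Q$ be a parameterized problem and let $\delta,\eps>0$ be real numbers. Suppose that, given $t$ graphs on $n$ vertices each, one can construct in polynomial time an instance of $\mathcal Q$ with parameter at most $t^{1/\delta}n^{\Oh(1)}$ that is a yes-instance if and only if at least one of the graphs is $3$-colorable. If $\mathcal Q$ has a compression of size $\Oh(k^{\delta-\eps})$, then $\collapse$.
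\end{theorem}

\section{Approximation}\label{sec:apx}

In this section we prove Theorem~\ref{thm:apx}, with no attempt to optimize the constant. Each vertex first estimates its two cliques locally. We then discard a cheap set of estimates so that the remaining ones fit together.

For the analysis, fix a clique system of cost $\opt$. After adding singletons, every vertex $v$ lies in exactly two members $C_1(v),C_2(v)$. Let $R^*(v)$ consist of the neighbors of $v$ along deleted edges, together with one end of every edge of $G$ between $C_1(v)-v$ and $C_2(v)-v$. An edge of the latter kind is deleted, and it arises for at most two vertices $v$. Hence $\sum_v|R^*(v)|\le4\,\opt$. Note that $N(v)\setminus R^*(v)$ induces a disjoint union of at most two cliques.

For each $v$, the algorithm finds a maximal family of disjoint triples in $N(v)$, each of which is independent or induces a path. Let $R(v)$ be their union. Every such triple meets $R^*(v)$, so $|R(v)|\le3|R^*(v)|$. By maximality, $N(v)\setminus R(v)$ induces a disjoint union of two cliques, possibly empty. Adding $v$ to both gives cliques $K_1(v)$ and $K_2(v)$. Put
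\[
e(v)=|R(v)\cup R^*(v)|,\qquad \eta=\sum_v e(v)\le16\,\opt .
\]
On $N(v)\setminus(R(v)\cup R^*(v))$, the nonempty parts of both $\{K_1(v),K_2(v)\}$ and $\{C_1(v),C_2(v)\}$ are the connected components. So we may number the $C_i(v)$ so that
\begin{equation}\label{eq:close}
K_i(v)\mathbin{\triangle}C_i(v)\subseteq R(v)\cup R^*(v)\qquad\text{for }i=1,2.
\end{equation}

A \emph{slot} of $v$ is a pair $\sigma=(v,i)$ with $i\in[2]$. We write $K(\sigma)=K_i(v)$, $C(\sigma)=C_i(v)$ and $e(\sigma)=e(v)$. Two slots are \emph{similar}, written $\sigma\sim\sigma'$, if they belong to different vertices and
\[
6\,|K(\sigma)\mathbin{\triangle}K(\sigma')|<|K(\sigma)|+|K(\sigma')|.
\]
A slot is \emph{good} if $|C(\sigma)|>7e(\sigma)$, and \emph{bad} otherwise. The algorithm can test similarity; goodness is used only in the analysis.

\begin{lemma}\label{lem:similar}
Good slots $\sigma,\sigma'$ of different vertices are similar if and only if $C(\sigma)$ and $C(\sigma')$ are the same member.
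\end{lemma}
\begin{proof}
Let $S=|C(\sigma)|+|C(\sigma')|$, so that $e(\sigma)+e(\sigma')<S/7$. By~\eqref{eq:close}, the sum $|K(\sigma)|+|K(\sigma')|$ lies strictly between $6S/7$ and $8S/7$. If the members are the same, then $|K(\sigma)\mathbin{\triangle}K(\sigma')|<S/7$, so the slots are similar. Otherwise the members share at most one vertex and their union has at least two, so $|C(\sigma)\mathbin{\triangle}C(\sigma')|\ge S/3$. Then $6|K(\sigma)\mathbin{\triangle}K(\sigma')|>6(S/3-S/7)=8S/7$, so the slots are not similar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
An \emph{obstruction} is a set of slots of one of the following kinds:
\begin{itemize}[nosep]
\item two similar slots of non-adjacent vertices;
\item three distinct slots with $\sigma\sim\sigma'\sim\sigma''$ and $\sigma\not\sim\sigma''$;
\item the slots of $\ell\in\{2,3\}$ distinct vertices $v_1,\dots,v_\ell$, if the slots of each $v_i$ can be named $\sigma_i,\sigma_i'$ so that $\sigma_i'\sim\sigma_{i+1}$ for all $i$ modulo $\ell$.
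\end{itemize}
Let $Z$ be a set of slots that contains no obstruction. Being equal or similar is then an equivalence relation on $Z$, and the two slots of a vertex are never equivalent. The vertices of each class form a clique. These cliques form a clique system $\cC_Z$, because a violation of (S2) or (S3) would be an obstruction of the third kind.

By Lemma~\ref{lem:similar}, no obstruction consists of good slots only. Give each slot $\sigma$ the weight $|K(\sigma)|$. A bad slot has weight at most $8e(\sigma)$ by~\eqref{eq:close}, so the bad slots hit all obstructions with total weight at most $16\eta$. Obstructions have size at most $6$, and weighted hitting set with sets of size at most $6$ has a polynomial-time $6$-approximation~\cite{BE81}. So we can find a hitting set of weight at most $96\eta$. Let $Z$ be its complement, and output $\cC_Z$.

Consider an edge $uv$ deleted by $\cC_Z$. At most $\eta$ edges satisfy $u\in R(v)\cup R^*(v)$ or $v\in R(u)\cup R^*(u)$. Any other edge $uv$ lies in a member $C(\sigma)=C(\sigma')$, where $\sigma$ is a slot of $v$ and $\sigma'$ is a slot of $u$. By~\eqref{eq:close}, we have $u\in K(\sigma)$ and $v\in K(\sigma')$. If both slots were good and in $Z$, then $uv$ would be kept. So we can charge $uv$ to one of the two slots that is bad or outside $Z$. No slot is charged more than its weight. Hence the cost of $\cC_Z$ is at most $\eta+16\eta+96\eta\le1808\,\opt$.
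\end{proof}

\section{Kernel}

In this section we prove Theorems~\ref{thm:kernel} and~\ref{thm:size}. Let $(G,k)$ be an instance; we may assume $k\ge1$. Compute a clique system $\cB$ using Theorem~\ref{thm:apx}. If its cost exceeds $1808k$, then $(G,k)$ is a no-instance. Otherwise, add singletons so that every vertex lies in exactly two members of $\cB$, and call these members \emph{bags}. The edges kept by $\cB$ are \emph{black}, and the other edges are \emph{red}. Let $\tau$ be the least integer such that $\tau^2$ is at least $k$ and at least the number of red edges. Then $\tau=\Oh(\sqrt k)$. Put $L=24\tau$.

Let $w(v)$ be the number of red edges at $v$, and let $w(B)=\sum_{v\in B}w(v)$. Let $\omega(v)$ be $w(v)$ plus the number of red edges $yz$ such that $vy$ and $vz$ are black. The ends of a red edge have at most two common black neighbors, so
\begin{equation}\label{eq:sums}
\sum_v\omega(v)\le4\tau^2\qquad\text{and}\qquad\sum_{B\in\cB}w(B)\le4\tau^2 .
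\end{equation}
A vertex $v$ is \emph{special} if $\omega(v)>0$, and \emph{ordinary} otherwise. Note that all vertices of a triangle with a red edge are special. A bag $B$ is \emph{large} if $|B|\ge L$, and it is a \emph{hub} if $w(B)\ge\tau$. By~\eqref{eq:sums} there are at most $4\tau$ hubs.

Ordinary vertices are easy to move between cliques.

\begin{lemma}\label{lem:insert}
Let $p$ be an ordinary vertex with bags $A$ and $B$. Every clique containing $p$ is contained in $A$ or in $B$. Moreover, suppose that in some clique system $p$ lies in no member, or in exactly one member, which is contained in $A$. Then adding $p$ to another member contained in $B$ gives a clique system.
\end{lemma}
\begin{proof}
All edges at $p$ are black, so $N[p]=A\cup B$. An edge between $A-p$ and $B-p$ can be neither black nor red. This proves the first claim. After the addition, the members containing $p$ meet only in $p$. A third member meeting both would contain an edge between $A-p$ and $B-p$.
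\end{proof}

\paragraph*{Marking}
Let $\{A,D\}$ be a pair of distinct large hubs. A \emph{connector} of this pair is a large bag $B$ that is not a hub, and that meets each of $A$ and $D$ in a special vertex. Its \emph{capacity} is $c(A,D;B)=\min(|A|,|D|,|B|)$. Put $M(A,D)=24(w(A)+w(D))+1$. Greedily choose integers $b(A,D;B)$, one for each connector, such that
\begin{equation}\label{eq:budget}
0\le b(A,D;B)\le c(A,D;B)\quad\text{and}\quad\sum_Bb(A,D;B)=\min\Big(M(A,D),\ \sum_Bc(A,D;B)\Big).
\end{equation}
Assign the number $b(A,D;B)$ both to the vertex of $A\cap B$ and to the vertex of $D\cap B$. Let $b(u)$ be the total assigned to $u$ over all pairs and connectors. For vertices $u$ and bags $B$ define
\[
\lambda(u)=3L\,\omega(u)+2b(u),\qquad
\lambda(B)=\sum_{u\in B}\lambda(u)+\begin{cases}2\tau^2&\text{if $B$ is a hub,}\\0&\text{otherwise,}\end{cases}
\qquad j(B)=\Big\lfloor\frac{\lambda(B)}{|B|}\Big\rfloor .
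\]
If $B$ contains a special vertex, then $\lambda(B)\ge3L$; otherwise $\lambda(B)=0$. A bag is \emph{open} if $j(B)\ge1$. Let $U$ consist of the following vertices, chosen arbitrarily where there is a choice:
\begin{enumerate}[label=(\roman*),nosep]
\item all special vertices;
\item for every bag $B$ with $\lambda(B)>0$, some $\min(|B|,\lambda(B)+1)$ vertices of $B$;
\item for every open bag $A$ and every $p\in A$, some $\min(|B|,2j(A)+2)$ vertices of the other bag $B$ of $p$.
\end{enumerate}
By (ii), every open bag is contained in $U$.

\begin{lemma}\label{lem:size}
$|U|=\Oh(k^{3/2})$.
\end{lemma}
\begin{proof}
Each hub belongs to at most $4\tau$ pairs, so $\sum_{\{A,D\}}M(A,D)\le25\cdot4\tau\cdot4\tau^2$ by~\eqref{eq:sums}. Hence $\sum_u\lambda(u)=\Oh(\tau^3)$, and therefore $\sum_B\lambda(B)=\Oh(\tau^3)$. Item (i) contributes at most $4\tau^2$ vertices. Item (ii) contributes at most $2\lambda(B)$ for each bag $B$. Item (iii) contributes at most $|A|\cdot4j(A)\le4\lambda(A)$ for each open bag $A$.
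\end{proof}

\paragraph*{Optimal solutions of the reduced instance}
Assume that $(G[U],k)$ is a yes-instance, and fix a clique system $\cC$ of $G[U]$ of minimum cost. We may assume that all its members have at least two vertices. The words \emph{member}, \emph{kept} and \emph{deleted} now refer to $\cC$.

In Lemmas~\ref{lem:core}--\ref{lem:inside} we work in $G[U]$. There, a bag $B$ stands for its trace $B\cap U$, and $|B|$ and largeness refer to the trace. Empty traces are ignored. The numbers $b,c,\lambda,j$ keep the values computed in $G$. The following facts justify this convention.
\begin{itemize}[nosep]
\item By (i), the red edges, the functions $w$ and $\omega$, the special vertices and the hubs are unchanged.
\item By (ii), a bag with a special vertex is large in $G[U]$ if and only if it is large in $G$. So the pairs of large hubs and their connectors are unchanged.
\item By (ii), the formula $j(B)=\lfloor\lambda(B)/|B|\rfloor$ remains true.
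\item For a connector $B$ of $\{A,D\}$, each of the three bags has $\lambda$-value at least $2b(A,D;B)$. So by (ii) the traces satisfy
\begin{equation}\label{eq:trace}
b(A,D;B)\le\min(|A|,|D|,|B|)\le c(A,D;B).
\end{equation}
\end{itemize}

By Lemma~\ref{lem:clique}(b), every large bag $B$ has a member $Q(B)$, its \emph{core}, such that
\begin{equation}\label{eq:leavers}
|B\setminus Q(B)|\le2\tau^2/|B|<\tau .
\end{equation}
The vertices of $B\setminus Q(B)$ are the \emph{leavers} of $B$, and those of $Q(B)\setminus B$ are its \emph{joiners}.

\begin{lemma}\label{lem:core}
Let $B$ be a large bag.
\begin{enumerate}[label=(\alph*),nosep]
\item A joiner $y$ of $B$ has at least $|B|-\tau$ red edges to $B$. Hence $B$ and both bags of $y$ are hubs.
\item $B$ has at most $2w(B)/|B|$ joiners, and fewer than $\tau$. In particular $|Q(B)|\le2|B|$.
\item For $u\in B$, at most $\tau$ edges from $u$ to $B$ lie in members other than $Q(B)$.
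\item Distinct large bags have distinct cores. Every member with at least $2L$ vertices is a core.
\end{enumerate}
\end{lemma}
\begin{proof}
A joiner is adjacent to all of $B\cap Q(B)$, and at most one of these edges is black, by (P) applied to $\cB$. This gives (a). Part (b) follows because $|B|-\tau\ge|B|/2$ and there are at most $\tau^2$ red edges. In (c), all but at most one of the edges in question lead to leavers, by (S2) and (P).

If large bags $A\ne B$ had the same core, then at least $L-\tau$ vertices of $A$ would be joiners of $B$, contradicting (b). Finally, let $Q$ be a member with $|Q|\ge2L$. By Lemma~\ref{lem:clique}(b) applied to $\cB$, some bag $D$ contains all but fewer than $\tau$ vertices of $Q$. Then $D$ is large and $|Q\cap Q(D)|\ge2$, so $Q=Q(D)$.
\end{proof}

Part (a) has a consequence that we use repeatedly: if a large bag $B$ is not a hub, then $Q(B)\subseteq B$, and no vertex of $B$ is a joiner of any bag.

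We come to the key exchange argument. For a large bag $A$ and $u\in A$, let $B_u$ be the other bag of $u$. Let $T(A)$ be the set of those $u\in A$ for which $B_u$ is large, $B_u$ is not a hub, and $u\notin Q(A)\cap Q(B_u)$.

\begin{lemma}\label{lem:hub}
Every large bag $A$ satisfies $\sum_{u\in T(A)}\min(|A|,|B_u|)\le24\,w(A)$.
\end{lemma}
\begin{proof}
Call a vertex $y$ \emph{foreign} in a member $Q\ni y$ of $\cC$ if $|Q|\le4w(y)$. If $Q$ contains a red edge $yz$, then $y$ or $z$ is foreign in $Q$. Indeed, all but at most two of the other vertices of $Q$ have a red edge to $y$ or to $z$. Thus $w(y)+w(z)\ge\max(2,|Q|-2)\ge|Q|/2$.

Write $T=T(A)$, and modify $\cC$ in four steps.
\begin{enumerate}[nosep]
\item Remove all joiners from $Q(A)$. This costs at most $4w(A)$, by Lemma~\ref{lem:core}(b).
\item Remove every vertex $y\in A\cup\bigcup_{u\in T}B_u$ from each member other than $Q(A)$ in which it was foreign. This costs at most $8w(y)$ for each $y$, and so at most $8w(A)+8\tau|T|$ in total.
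\item Remove every $u\in T$ from all members other than $Q(A)$ and $Q(B_u)$. This costs at most $3\tau|T|$, by Lemma~\ref{lem:core}(c) and because $w(u)<\tau$.
\item Add every $u\in T$ to those of $Q(A)$ and $Q(B_u)$ that do not contain it.
\end{enumerate}
Steps 1--3 remove no vertex of $A$ from $Q(A)$. They also remove nothing from any $Q(B_u)$ with $u\in T$: its vertices have $w<\tau$ and so are not foreign in it, and $B_u\cap A=\{u\}$. Hence Step~4 gains at least $\min(|A|,|B_u|)-\tau$ edges for each $u\in T$.

We claim that the result is a clique system. We now have $Q(A)\subseteq A$ and $Q(B_u)\subseteq B_u$, so all members are cliques, and (S1) holds. A violation of (S2) or (S3) must involve the two members $Q(A)$ and $Q(B_u)$ containing some $u\in T$. These meet only in $u$, so (S2) holds. Suppose that a third member $Q$ contains $y\in Q(A)$ and $z\in Q(B_u)$. Then $y\in A-u$ and $z\in B_u-u$, so $yz$ is red. Thus $Q$ is not contained in a bag, and so it is not one of the members enlarged in Step~4. Hence it contained $y$ and $z$ from the start, and one of them was removed from it in Step~2. This is a contradiction.

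Since $\cC$ has minimum cost, we obtain
\[
\sum_{u\in T}\big(\min(|A|,|B_u|)-12\tau\big)\le12\,w(A).
\]
The lemma follows, because each minimum is at least $L=24\tau$.
\end{proof}

Consequently, if the cores of two hubs meet, then the budget $M$ of this pair was enough for all its connectors.

\begin{lemma}\label{lem:full}
Let $A\ne D$ be large hubs with $Q(A)\cap Q(D)\ne\emptyset$. Then $b(A,D;B)\ge\min(|A|,|D|,|B|)$ for every connector $B$ of $\{A,D\}$.
\end{lemma}
\begin{proof}
Let $B$ be a connector, with $A\cap B=\{u\}$ and $D\cap B=\{z\}$. The cores of $A$, $D$ and $B$ are distinct, so they do not pairwise intersect. Hence $u\in T(A)$ or $z\in T(D)$. By~\eqref{eq:trace} and Lemma~\ref{lem:hub},
\[
\sum_Bb(A,D;B)\le\sum_B\min(|A|,|D|,|B|)\le24(w(A)+w(D))<M(A,D).
\]
By~\eqref{eq:budget}, every $b(A,D;B)$ therefore equals $c(A,D;B)$. Now apply~\eqref{eq:trace} again.
\end{proof}

\begin{lemma}\label{lem:leaver}
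If $u$ is a leaver of a large bag $B$ that is not a hub, then $\lambda(u)\ge|B|$.
\end{lemma}
\begin{proof}
Let $A$ be the other bag of $u$. In each case below we make room for $u$ and then add it to $Q(B)$, which gains at least $|B|-\tau$ edges. By the minimality of $\cC$, making room must cost at least this much.

\smallskip
\noindent\textbf{Case 1:} $u$ is ordinary.
Every member containing $u$ lies in $A$ or in $B$. Remove $u$ from those in $B$, at cost at most $\tau$ by Lemma~\ref{lem:core}(c). If instead $u$ lies in two members $Q,Q'\subseteq A$, then all edges between $Q-u$ and $Q'-u$ are deleted, so $(|Q|-1)(|Q'|-1)\le\tau^2$. In that case remove $u$ from the smaller one, again at cost at most $\tau$. By Lemma~\ref{lem:insert} we may now add $u$ to $Q(B)$. This gives $|B|\le2\tau$, a contradiction.

\smallskip
\noindent\textbf{Case 2:} $u$ is special, and either $A$ is not large or $u\notin Q(A)$.
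Among the kept edges at $u$, fewer than $\tau$ are red, at most $\tau$ lie in $B$, and at most $L$ lie in $A$. Remove $u$ from all members and add it to $Q(B)$. This gives $|B|\le L+3\tau\le\lambda(u)$.

\smallskip
\noindent\textbf{Case 3:} $u$ is special, $A$ is large, and $u\in Q(A)$.
Remove $u$ from its other member, if it has one. As in Step~3 of Lemma~\ref{lem:hub}, this costs at most $3\tau$. No vertex of $B$ is a joiner, so $Q(A)\cap B=\{u\}$. In particular $Q(A)$ and $Q(B)$ are disjoint. It remains to deal with the members that meet both of them.

Let $Q$ be such a member, with $y\in Q\cap Q(A)$ and $z\in Q\cap Q(B)$. Then $u,y,z$ form a triangle, with $u,z\in B$ and $y\notin B$. By (P) applied to $\cB$, one of $uy$ and $yz$ is red. Hence $z$ is special. Different members $Q$ have different vertices $y$ and different edges $yz$, so there are at most $\omega(u)$ of them.

If $|Q|<2L$, remove $y$ from $Q$, at cost less than $2L$.

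Otherwise $Q=Q(D)$ for a large bag $D\ne A,B$. Since $z$ is not a joiner, $z\in D$. The bags $A,B,D$ do not pairwise intersect, so $y\notin A\cap D$. Thus $y$ is a joiner of one of $A$ and $D$, and it is a joiner or a vertex of the other. By Lemma~\ref{lem:core}(a), both $A$ and $D$ are hubs. So $B$ is a connector of $\{A,D\}$, and Lemma~\ref{lem:full} gives $b(A,D;B)\ge\min(|A|,|D|,|B|)$. If $b(A,D;B)\ge|B|$, then $\lambda(u)\ge|B|$ and we are done. If not, remove $y$ from the core of the smaller of $A$ and $D$. By Lemma~\ref{lem:core}(b), this costs at most $2\min(|A|,|D|)\le2b(A,D;B)$.

After these removals no member meets both $Q(A)$ and $Q(B)$, so we may add $u$ to $Q(B)$. Therefore $|B|-\tau\le3\tau+2L\omega(u)+2b(u)$. Since $\omega(u)\ge1$, this gives $|B|\le\lambda(u)$.
\end{proof}

We can now describe how $\cC$ behaves inside any bag.

\begin{lemma}\label{lem:inside}
Let $B$ be a bag.
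\begin{enumerate}[label=(\alph*),nosep]
\item At most one member contained in $B$ has more than $j(B)+1$ vertices.
\item If $\lambda(B)>0$ and $j(B)=0$, then $B$ is a member.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $B$ is large. Then it has at most $j(B)$ leavers. This follows from~\eqref{eq:leavers} if $B$ is a hub, and from Lemma~\ref{lem:leaver} if it is not. A member contained in $B$, other than the core, has at most one vertex that is not a leaver. This proves (a) for large bags.

In (b) we have $|B|>\lambda(B)\ge3L$, so $B$ is large and has no leavers. If $B$ had a joiner, it would be a hub, and so $|B|>2\tau^2+3L$. By Lemma~\ref{lem:core}(a), there would then be more than $\tau^2$ red edges. Hence $Q(B)=B$.

It remains to prove (a) when $|B|<L$. Let $a$ be the number of special vertices in $B$. Then $\lambda(B)\ge3La$, so $j(B)\ge a$. Let $Q^*$ be a largest member contained in $B$; we may assume that it exists and that $|Q^*|\ge a+2$. Let $P$ be the set of ordinary vertices of $B\setminus Q^*$ that lie in some member contained in $B$. Remove the vertices of $P$ from all members contained in $B$, and then add them to $Q^*$ one at a time. By Lemma~\ref{lem:insert}, the result is a clique system.

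The removals lose at most $\binom{|P|}2$ edges inside $P$, at most $|P|$ edges to $Q^*$, and at most $a|P|$ edges to special vertices. The additions gain $\binom{|P|}2+|P||Q^*|$ edges. So $P=\emptyset$, by the minimality of $\cC$. Hence every other member contained in $B$ consists of special vertices and at most one vertex of $Q^*$. Its size is at most $a+1\le j(B)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The set $U$ is computed in polynomial time, and Lemma~\ref{lem:size} bounds its size. If $(G,k)$ is a yes-instance, then so is $(G[U],k)$. For the converse, let $\cC$ be as above; we extend it to $G$. We again distinguish a bag $B$ of $G$ from its trace. Call $B$ \emph{cut} if $B\not\subseteq U$. A cut bag is not open, so it has $j(B)=0$.

We claim that every cut bag $B$ has the following property. If $|B\cap U|\ge2$, then $B\cap U$ is a member. If $B\cap U=\{p\}$, then $p$ is ordinary and lies in at most one member, which is contained in the other bag of $p$.

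If $\lambda(B)>0$, the claim follows from Lemma~\ref{lem:inside}(b). So let $\lambda(B)=0$. Then all vertices of $B$ are ordinary, and by Lemma~\ref{lem:inside}(a) at most one member is contained in $B$. Let $T$ be the set of vertices of $B\cap U$ that lie in no member contained in $B$. Every member containing a vertex $p\in T$ is contained in the other bag $A_p$ of $p$. If there are two such members, then by Lemma~\ref{lem:inside}(a) one of them has at most $j(A_p)+1$ vertices. In that case $A_p$ is open, and since $B$ is cut, item (iii) gives
\[
|B\cap U|\ge2j(A_p)+2 .
\]
This settles the case $|B\cap U|=1$.

Now let $|B\cap U|\ge2$, and suppose that $T\ne\emptyset$. Remove each $p\in T$ that lies in two members from the smaller one. Each removal costs at most $j(A_p)\le(|B\cap U|-2)/2$. Then add all of $T$ to the member contained in $B$, or to a new empty member if there is none. By Lemma~\ref{lem:insert}, this gives a clique system. The additions gain all edges of $B\cap U$ that meet $T$, and there are at least $|T|(|B\cap U|-1)/2$ of them. This contradicts the minimality of $\cC$. So $T=\emptyset$, and the claim is proved.

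By the claim and Lemma~\ref{lem:insert}, we may add $B\cap U$ as a new member for every cut bag $B$ with $|B\cap U|\le1$. Now every cut bag $B$ has its own member $B\cap U$. Each vertex outside $U$ is ordinary, and both of its bags are cut. Add these vertices one at a time to the members corresponding to their two bags. By Lemma~\ref{lem:insert}, the result is a clique system of $G$. It keeps every edge with an end outside $U$, so its cost equals that of $\cC$.
\end{proof}

\paragraph*{Total size}
The second part of Theorem~\ref{thm:size} uses two known reductions. First, every language accepted by a nondeterministic random access machine in time $N\log^{\Oh(1)}N$ reduces in polynomial time to \textsc{3Sat} instances of size $N\log^{\Oh(1)}N$, where $N$ is the input length~\cite{GS89,Sch78}. Second, a \textsc{3Sat} instance with $n$ variables and $m$ clauses reduces to an instance of \problem with maximum degree $6$, in which the number of vertices and the parameter are $\Oh(n+m)$~\cite[Theorem~1.3]{CPPLW17}.

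\begin{proof}[Proof of Theorem~\ref{thm:size}]
Describe $(G[U],k)$ by listing $k$, the red edges, and for each vertex the names of its two bags. This takes $\Oh(k^{3/2}\log k)$ bits, which proves the first statement.

For the second, it suffices to show that instances described in this way can be decided nondeterministically in quasilinear time. Guess two distinct labels from $[2|U|]$ for each vertex. The sets of vertices with a common label are the proposed members, and (S1) holds. The following tests use only sorting, counting and lookups.

For (S2), check that no two vertices have the same pair of labels. Next, compute $\kappa=\sum_Q\binom{|Q|}2$. The number of \emph{edges} inside members is $\sum_{Q,B}\binom{|Q\cap B|}2$ plus the number of red edges inside members. Here each vertex lies in only four sets $Q\cap B$. Check that this number equals $\kappa$, so that all members are cliques, and check that $|E(G[U])|-\kappa\le k$.

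A violation of (S3) gives a triangle whose edges lie in three different members. To exclude such triangles with a red edge, check for each red edge $yz$ inside a member that the remaining labels of $y$ and $z$ are not the two labels of a vertex. Any other such triangle lies in a bag. For every vertex $u$, with members $Q$ and $Q'$, and for each bag $B$ of $u$, list all pairs $y\in(Q\cap B)-u$, $z\in(Q'\cap B)-u$. Check that $y$ and $z$ share no label. Reject as soon as more than $2k$ pairs have been listed in total. A clique system of cost at most $k$ passes this test, because every listed pair is a deleted edge, and each deleted edge is listed at most twice.
\end{proof}

\section{Hardness}

In this section we prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}. We reduce from a constraint satisfaction problem. Let $h\ge3$. An \emph{$h$-instance} consists of an even number $N\ge2$ of variables and, for every two variables, a compatibility relation between their values. We require that
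\begin{itemize}[nosep]
\item each variable has at most $\binom h2$ values, and
\item each value of a variable is compatible with at most $h$ values of any other given variable.
\end{itemize}
The instance is \emph{satisfiable} if one can choose pairwise compatible values for all variables. It can carry about $h^3$ bits of information, whereas the parameter in the next lemma is only quadratic in~$h$.

\begin{lemma}\label{lem:csp}
Given an $h$-instance with $N$ variables, one can construct in time polynomial in $N$ and $h$ an equivalent instance $(G,k)$ of \problem with $k=\Oh(N^2h^2)$.
\end{lemma}
\begin{proof}
Identify the values of each variable with distinct two-element subsets of $[h]$. Subsets that are not values are regarded as compatible with nothing. Put
\[
d=N-1,\qquad\beta=h+2,\qquad s=d\beta+h,\qquad\kappa=(h-2)s+d\big(\beta-\tfrac32\big),\qquad k=N\kappa .
\]
Then $k$ is an integer and $k=\Oh(N^2h^2)$. The graph $G$ is built as follows.
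\begin{itemize}
\item For each variable $x$, create a vertex $x$ and $h$ disjoint cliques $A_{x,1},\dots,A_{x,h}$ of size $s$. Make $x$ adjacent to all their vertices.
\item For each variable $x$, each two-element set $\pi=\{i,j\}\subseteq[h]$ and each variable $x'\ne x$, create a clique $B(x,\pi,x')$ of size $\beta$. It consists of one vertex of $A_{x,i}$, one vertex of $A_{x,j}$, and $h$ new vertices called \emph{ports}. We choose these cliques pairwise disjoint, which is possible because $s\ge(h-1)d$.
\item For every two variables $x,x'$ and every two compatible values $\pi$ of $x$ and $\pi'$ of $x'$, add an edge between a port of $B(x,\pi,x')$ and a port of $B(x',\pi',x)$. Call this edge a \emph{link}. Each port is used for at most one link.
\item Give every port without a link a new neighbor of degree one.
\end{itemize}
Thus every port has exactly one neighbor outside its clique, and this neighbor is adjacent to no other vertex of that clique.

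\medskip
\noindent\emph{From an assignment to a solution.}
Let $(\pi_x)$ be a satisfying assignment. Start with the family of all cliques $A_{x,i}$, all cliques $B(\cdot)$, all links and all pendant edges. It satisfies (S1) and (S2). It also satisfies (S3), because its intersection graph is bipartite, with the cliques $B(\cdot)$ on one side.

For every two variables $x,x'$, drop the link between $B(x,\pi_x,x')$ and $B(x',\pi_{x'},x)$. Then, for each variable $x$ with $\pi_x=\{i,j\}$ and $i<j$, add $x$ to $A_{x,i}$ and to $A_{x,j}$. For each $x'\neq x$, let $B=B(x,\pi_x,x')$, let $u$ be its vertex in $A_{x,i}$, and let $p$ be its port whose link was dropped. Replace $B$ by the two members $B-u$ and $\{u,p\}$.

Conditions (S1) and (S2) still hold. The member $\{u,p\}$ meets only $A_{x,i}+x$ and $B-u$, and these are disjoint. So a violation of (S3) would have to involve both $A_{x,i}+x$ and $A_{x,j}+x$. But no other member meets both of them. Hence we have a clique system. It deletes $(h-2)s+d(\beta-2)$ edges for each variable, as well as $Nd/2$ links. Its cost is therefore $k$.

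\medskip
\noindent\emph{From a solution to an assignment.}
Fix a clique system of cost at most $k$. Charge to $x$ every deleted edge that lies in a clique $A_{x,i}+x$ or $B(x,\pi,x')$, and every deleted pendant edge at a port of $x$. Charge half of each deleted link to each of its two variables. We show that every variable $x$ is charged at least $\kappa$.

Call $i\in[h]$ \emph{intact} if no edge of $A_{x,i}+x$ is deleted. If at most one index is intact, then by Lemma~\ref{lem:clique}(a) the charge of $x$ is at least
\[
(h-1)(s-1)=(h-2)s+d\beta+1>\kappa .
\]
So suppose that two indices $i,j$ are intact, and put $\pi_x=\{i,j\}$. The sets $A_{x,i}+x$ and $A_{x,j}+x$ are maximal cliques of $G$, and so they are members. By (S1), the other $(h-2)s$ edges at $x$ are deleted.

Let $B=B(x,\pi_x,x')$, and let $u$ and $v$ be its vertices in $A_{x,i}$ and $A_{x,j}$. The edge $uv$ is deleted, by (S3). So by Lemma~\ref{lem:clique}(a), at least $\beta-2$ edges of $B$ are deleted. If exactly $\beta-2$ are deleted, then the kept edges of $B$ form $K_{\beta-1}$ with a pendant edge. The pendant vertex is $u$ or $v$, and its neighbor is a port $p$. The edge from $p$ to its neighbor outside $B$ must then be deleted, since otherwise $p$ would be the center of a claw. Hence $B$ and the edges leaving its ports contribute at least $\beta-\frac32$ to the charge of $x$. Equality holds only if a link at $B$ is deleted. Summing over $x'$ shows that the charge of $x$ is at least $\kappa$.

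The total charge is at most $N\kappa$, so every variable is charged exactly $\kappa$. Therefore $\pi_x$ is defined for every $x$, and each clique $B(x,\pi_x,x')$ has a deleted link. Moreover, no link is deleted at a clique $B(x,\pi,x')$ with $\pi\ne\pi_x$. So the deleted link at $B(x,\pi_x,x')$ ends in $B(x',\pi_{x'},x)$. This means that $\pi_x$ and $\pi_{x'}$ are compatible values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that we are given $t$ graphs on the vertex set $[n]$. Repeating some of them, we may assume that $t=r^3$; this increases $t$ by a factor of at most $8$. Index the graphs as $G_{abc}$ with $a,b,c\in[r]$.

Introduce variables $x_1,\dots,x_n$ with values $(a,b,\gamma)\in[r]^2\times[3]$, and variables $y_1,\dots,y_n$ with values $(b,c,\gamma)\in[r]^2\times[3]$. Values of two $x$-variables, or of two $y$-variables, are compatible if they agree in the first two coordinates. A value $(a,b,\gamma)$ of $x_u$ and a value $(b',c,\gamma')$ of $y_v$ are compatible if
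\begin{itemize}[nosep]
\item $b=b'$,
\item $\gamma=\gamma'$ in the case $u=v$, and
\item $\gamma\ne\gamma'$ in the case $uv\in E(G_{abc})$.
\end{itemize}
A satisfying assignment is precisely a choice of $(a,b,c)$ together with a proper $3$-coloring of $G_{abc}$.

Each variable has $3r^2\le\binom{3r}2$ values, and each value is compatible with at most $3r$ values of any other variable. So this is a $3r$-instance with $2n$ variables. Lemma~\ref{lem:csp} turns it into an instance of \problem with $k=\Oh(n^2r^2)=\Oh(n^2t^{2/3})$. Now apply Theorem~\ref{thm:bjk} with $\delta=3/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $(G',k')$ be the output of such a kernel, and apply Theorem~\ref{thm:apx} to $G'$. Either we learn that $(G',k')$ is a no-instance, or we obtain a clique system of cost $\Oh(k')$. In the latter case, describe $G'$ by listing the members containing each vertex, and the deleted edges. This takes $\Oh(k^{3/2-\eps}\log k)$ bits, so Theorem~\ref{thm:lower} applies.
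\end{proof}

\section{Conclusions}

We have shown that, unless $\collapse$, the optimal kernel size for \problem has exponent exactly $3/2$. The same is true of the number of vertices, for kernels that do not increase the parameter. Our bounds do not determine the subpolynomial factors. They also do not exclude a dense kernel with fewer vertices and a much larger parameter.

Both the connectors in the kernel and the gadget in the lower bound arise from condition (S3). Dropping this condition gives exactly the line graphs. It is therefore natural to ask whether \textsc{Line Graph Edge Deletion}, for which $\Oh(k^5)$ vertices are known~\cite{EL20}, has a kernel with a linear number of vertices. Our methods do not settle whether \textsc{Claw-free Edge Deletion} has a polynomial kernel, since they rely throughout on describing solutions by clique systems.

\end{document}
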